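\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Friends and strangers on complete multipartite graphs]{A short proof of the connectivity criterion for friends-and-strangers graphs on complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu determined the graphs $X$ for which the friends-and-strangers graph $\mathsf{FS}(X,Y)$ is connected when $Y$ is complete multipartite, extending Wilson's theorem on the case where $Y$ is a star. We give a short, self-contained proof of this extension. It rests on one exchange at a vertex of degree at least three, and it uses neither Wilson's theorem nor any result on pebble motion.
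\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}
All graphs in this paper are finite and simple. We study the following construction, using the terminology of Defant and Kravitz.

\begin{definition}[\cite{DK}]
Let $X$ and $Y$ be $n$-vertex graphs. A \emph{configuration} is a bijection $\sigma\colon V(X)\to V(Y)$. If $\{a,b\}\in E(X)$ and $\{\sigma(a),\sigma(b)\}\in E(Y)$, then interchanging the values of $\sigma$ at $a$ and $b$ is a \emph{friendly swap} across $\{a,b\}$. The \emph{friends-and-strangers graph} $\FS(X,Y)$ has the configurations as its vertices, two of them being adjacent when they differ by a friendly swap.
\end{definition}

We picture the vertices of $Y$ as tokens, with the token $\sigma(a)$ lying on the vertex $a$ of $X$. If $Y$ is a star, its center behaves like the blank in a sliding block puzzle, and Wilson \cite{Wilson} determined when $\FS(X,Y)$ is connected. Wang, Lu, and Chen \cite{WLC} treated $Y=K_{2,n-2}$ and conjectured the answer for all complete bipartite graphs. Zhu \cite{Zhu} proved their conjecture and extended it to the complete multipartite graphs $K_{k_1,\ldots,k_t}$. The answer involves the following obstruction.

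\begin{definition}[\cite{WLC,Zhu}]
For $k\geq 2$, a \emph{$k$-bridge} is a path on $k$ vertices whose edges are cut-edges, whose inner vertices have degree $2$, and whose two ends have degree at least $2$. A \emph{$1$-bridge} is a cut-vertex.
\end{definition}

Let $\theta_0$ be the graph obtained from a $6$-cycle by joining a seventh vertex to two opposite vertices.

\begin{theorem}[\cite{Zhu}]\label{thm_main}
Let $Y=K_{k_1,\ldots,k_t}$, where $t\geq 2$, $1\leq k_1\leq\cdots\leq k_t$, and $n=k_1+\cdots+k_t\geq 4$. Let $X$ be an $n$-vertex graph.
\begin{enumerate}
\item If $k_t=n-1$, then $\FS(X,Y)$ is connected exactly when $X$ is a connected non-bipartite graph with no cut-vertex, other than a cycle or $\theta_0$.
\item If $t=2$ and $k_1\geq 2$, then $\FS(X,Y)$ is connected exactly when $X$ is a connected non-bipartite graph with no $k_1$-bridge, other than a cycle.
\item If $t>2$, and $k_t>2$ or $\gcd(k_1,\ldots,k_t)>1$, then $\FS(X,Y)$ is connected exactly when $X$ is a connected graph with no $(n-k_t)$-bridge, other than a cycle.
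\item If $t>2$, $k_1=1$, and $k_t=2$, then $\FS(X,Y)$ is connected exactly when $X$ is a connected graph other than a path (equivalently, a connected graph with no $(n-2)$-bridge).
\end{enumerate}
\end{theorem}

Case (1) is Wilson's theorem \cite{Wilson}. As in \cite{Zhu}, it is quoted to complete the statement, and we never use it. We prove cases (2)--(4), in all of which $n-k_t\geq 2$. Apart from the case where $X$ is a cycle (Lemma~\ref{lem_cycle}), they amount to the next two theorems. The notation of Theorem~\ref{thm_main} is kept throughout the paper.

\begin{theorem}\label{thm_disconnected}
Suppose $n-k_t\geq 2$. Then $\FS(X,Y)$ is disconnected if $X$ is disconnected, if $X$ has an $(n-k_t)$-bridge, or if $t=2$ and $X$ is bipartite.
\end{theorem}

\begin{theorem}\label{thm_connected}
Suppose that $n-k_t\geq 2$ and that $X$ is connected, is not a cycle, and has no $(n-k_t)$-bridge. Then $\FS(X,Y)$ is connected if
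\begin{enumerate}
\item $t>2$, or
\item $t=2$ and $X$ is non-bipartite.
\end{enumerate}
\end{theorem}

Much of Theorem~\ref{thm_main} also appears in the literature on pebble motion. The case $Y=K_{1,\ldots,1,n-k}$ with $k\geq2$ is due to Kornhauser, Miller, and Spirakis \cite{KMS}. Brunck and Kwan \cite{BK} reproved it using Wilson's theorem and induction on the block decomposition. According to \cite[Theorems 4 and 5]{KNS}, case (2), and case (3) with $k_1\geq 2$, were obtained in 2012 by Fujita, Nakamigawa, and Sakuma \cite{FNS}. We know \cite{FNS} only through that account and have not compared its proofs with ours.

The difficulty lies in Theorem~\ref{thm_connected}. The proof in \cite{Zhu} routes prescribed tokens into a chosen cycle, computes the group generated by the moves on a cycle with a pendant edge, and uses a second routing argument for trees. We avoid both routing arguments and the group computation. Instead, we observe that two tokens of one class can be exchanged whenever they occupy, together with the tokens of all other classes, a connected subgraph with a vertex of degree at least $3$. For $t=2$, the exchange also transposes two tokens of the other class. Our main step, Proposition~\ref{prop_linked}, shows that these exchanges already generate every permutation of each class. This settles $t>2$, and a sign argument settles $t=2$.

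In Section~\ref{sec_prelim}, we restate the problem in terms of a permutation group and deal with the obstructions and with cycles. Sections~\ref{sec_multi} and~\ref{sec_bi} prove the two parts of Theorem~\ref{thm_connected}. Section~\ref{sec_conclusion} gives a further consequence and a question.

\section{Preliminaries}\label{sec_prelim}
We assume only two standard facts about symmetric groups.
\begin{itemize}
\item The transpositions along the edges of a connected graph generate the symmetric group on its vertex set.
\item A proper normal subgroup of a finite symmetric group is trivial, alternating, or (in degree $4$) the Klein four-group. In particular, it contains no odd permutation.
\end{itemize}

Let $S_1,\ldots,S_t$ be the partition classes of $Y$, with $|S_i|=k_i$. The \emph{pattern} of a configuration records the class of the token on each vertex of $X$. We call a set $T\subseteq V(X)$ \emph{connected} if the induced subgraph $X[T]$ is connected. The following folklore lemma says that the pattern on a connected set can be rearranged at will.

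\begin{lemma}\label{lem_pattern}
Let $T\subseteq V(X)$ be connected, and let $\sigma,\sigma'$ be configurations that agree outside $T$. Then friendly swaps inside $T$ take $\sigma$ to a configuration with the pattern of $\sigma'$.
\end{lemma}
\begin{proof}
Some sequence of swaps across edges of $X[T]$, not necessarily friendly, takes $\sigma$ to $\sigma'$. An unfriendly swap involves two tokens of one class, so it does not change the pattern. Follow the sequence, skipping these swaps.
\end{proof}

The group $\Gamma=\Sym(S_1)\times\cdots\times\Sym(S_t)$ consists of automorphisms of $Y$, so it acts on $\FS(X,Y)$ by the automorphisms $\sigma\mapsto\gamma\circ\sigma$. Fix a component $\cF$ of $\FS(X,Y)$, and let $H\leq\Gamma$ be its stabilizer. Since $\Gamma$ permutes the components, an element $\gamma\in\Gamma$ lies in $H$ as soon as $\gamma\circ\sigma\in\cF$ for a single $\sigma\in\cF$. For transpositions, this symmetry is used in \cite[Section 3]{Zhu}.

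\begin{lemma}\label{lem_index}
If $X$ is connected, then $\FS(X,Y)$ has exactly $[\Gamma:H]$ components.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_pattern}, every pattern occurs in every component. Two configurations with the same pattern differ by an element of $\Gamma$. Hence $\Gamma$ is transitive on the components.
\end{proof}

The remaining results of this section are known (see \cite{DK,Mil,WLC,Zhu}). We include direct proofs.

\begin{lemma}\label{lem_cycle}
If $X$ is a cycle, then $\FS(X,Y)$ is connected if and only if $k_1=1$ and $k_t\leq 2$.
\end{lemma}
\begin{proof}
Let $c_1,\ldots,c_n$ be the vertices in cyclic order, and write $\sigma$ as the word $\sigma(c_1)\cdots\sigma(c_n)$. If $k_t\geq 3$, then the cyclic order of three tokens of $S_t$ never changes, so $\FS(X,Y)$ is disconnected. If every class has size $2$, then a friendly swap across $\{c_n,c_1\}$ reverses the order within exactly two classes in the word, and other friendly swaps reverse none. So we cannot reverse just one class, and $\FS(X,Y)$ is again disconnected.

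Otherwise $k_1=1$ and $k_t\leq 2$. Walking the token of $S_1$ for $n-1$ steps around the cycle rotates the word by one place, so $\cF$ is closed under rotation. For a class of size $2$, Lemma~\ref{lem_pattern} gives a word $uvW$ in $\cF$ that begins with its two tokens. Walking $v$ to the end gives $uWv$, which is a rotation of $vuW$. Thus $(u\;v)\in H$. These transpositions generate $\Gamma$, so Lemma~\ref{lem_index} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_disconnected}]
No token can leave its component of $X$, so we may assume that $X$ is connected.

Suppose that $t=2$ and $X$ is bipartite. Each friendly swap changes by $\pm1$ the number of tokens of $S_1$ on a given side of $X$. A sequence of friendly swaps that restores the pattern therefore has even length. So $H$ contains only even permutations, and $H\neq\Gamma$.

Suppose that $x_1,\ldots,x_k$ is a $k$-bridge, where $k=n-k_t$. The other vertices form two nonempty sets, $L$ on the side of $x_1$ and $R$ on the side of $x_k$. Assign height $0$ to $L$, height $j$ to $x_j$, and height $k+1$ to $R$. Start with $S_t$ filling $L\cup R$, and color its tokens red on $L$ and blue on $R$. We claim that every red token stays strictly lower than every blue token, so that $\FS(X,Y)$ is disconnected.

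A friendly swap moves at most one token of $S_t$, and changes its height by at most $1$. So when the claim first fails, the greatest red height equals the least blue height. Two tokens share this height, which must therefore be $0$ or $k+1$. Then $L$ holds all $|L|$ red tokens and a blue one, or $R$ holds all $|R|$ blue tokens and a red one. Both are impossible.
\end{proof}

\section{Connectedness of $\FS(X,K_{k_1,\ldots,k_t})$ where $t>2$}\label{sec_multi}
In this section and the next, $n-k_t\geq 2$, and $X$ is connected, is not a cycle, and has no $(n-k_t)$-bridge. We allow $t=2$ until the last proof of this section.

Fix a class $S_i$. Call its tokens \emph{pebbles}, and call the other $k=n-k_i$ tokens \emph{holes}. A pebble can always swap with an adjacent hole. We have $k\geq n-k_t\geq 2$. Moreover, $X$ has no $k$-bridge, since the first $n-k_t$ vertices of one would form an $(n-k_t)$-bridge.

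\begin{definition}\label{def_linked}
Two distinct pebbles are \emph{linked} if, in some configuration in $\cF$, they and the $k$ holes together occupy a connected set $T$ such that $X[T]$ has a vertex of degree at least $3$.
\end{definition}

Linked pebbles can be exchanged by the familiar maneuver at a fork, which is used, for example, in the Snake Tongue Lemma of \cite{BK} and in \cite[Section 5]{Zhu}.

\begin{lemma}\label{lem_fork}
Let $u$ and $v$ be linked pebbles. If $t>2$, then $(u\;v)\in H$. If $t=2$, then $(u\;v)(h\;h')\in H$ for some distinct holes $h,h'$.
\end{lemma}
\begin{proof}
Take a configuration and a set $T$ as in Definition~\ref{def_linked}, and let $c\in T$ have distinct neighbors $a,b,d\in T$. By Lemma~\ref{lem_pattern}, we can put the two pebbles in $T$ on $a$ and $b$, say $u$ on $a$, and put holes $h,h'$ on $c,d$. If $t>2$, we can also require that $h$ and $h'$ belong to different classes. Listing the tokens on $(c;a,b,d)$, perform the friendly swaps
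\begin{align*}
(h;u,v,h')&\to(u;h,v,h')\to(h';h,v,u)\to(v;h,h',u)\\
&\to(h;v,h',u)\to(u;v,h',h)\to(h';v,u,h).
\end{align*}
Their effect is $(u\;v)(h\;h')$, which proves the lemma for $t=2$. If $t>2$, one more friendly swap across $\{c,d\}$ puts $h$ and $h'$ back.
\end{proof}

The next proposition is the heart of the proof. It reduces to adjacent pairs, in the spirit of \cite{ADK}, and borrows two moves: gathering the holes around such a pair, as in \cite[Section 4]{NS} and \cite{WLC}, and turning a cycle past a pendant vertex, as in the Stopwatch Lemma of \cite{BK}.

\begin{proposition}\label{prop_linked}
The graph on $S_i$ whose edges are the linked pairs is connected.
\end{proposition}
\begin{proof}
Write $u\sim v$ if $u$ and $v$ lie in the same component of this graph. By Lemma~\ref{lem_pattern}, there is a configuration in $\cF$ in which the pebbles occupy a connected set. It therefore suffices to prove that $u\sim v$ when $u$ and $v$ lie on adjacent vertices in that configuration.

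Let $T$ consist of these two vertices. If some hole lies outside $T$, its component of $X-T$ has a vertex adjacent to $T$. Apply Lemma~\ref{lem_pattern} inside that component to bring a hole to this vertex, and add the vertex to $T$. Repeating this, we obtain a connected set $T$ occupied by exactly $u$, $v$, and the $k$ holes. Every vertex outside $T$ now holds a pebble.

If $X[T]$ has a vertex of degree at least $3$, then $u$ and $v$ are linked. Otherwise $X[T]$ is a path or a cycle, and we list its vertices in order as $x_0,x_1,\ldots,x_{k+1}$. By Lemma~\ref{lem_pattern} and the symmetry between $u$ and $v$, we may assume that $u$ is on $x_0$, that $v$ is on $x_{k+1}$, and that the holes fill the path $P=x_1\cdots x_k$.

\smallskip
\textbf{Case I: some inner vertex $x_j$ of $P$ has degree at least $3$ in $X$.} Then $x_j$ has a neighbor $w\notin T$, which holds a pebble $z$. The sets $V(P)\cup\{w,x_0\}$ and $V(P)\cup\{w,x_{k+1}\}$ are connected, and $x_j$ has three neighbors in each. So $z$ is linked to both $u$ and $v$.

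\smallskip
\textbf{Case II: all inner vertices of $P$ have degree $2$ in $X$.} Since $P$ is not a $k$-bridge, one of its edges lies on a cycle, and this cycle must contain all of $P$. Let $C$ be a shortest cycle containing $P$. A chord of $C$ could not end at an inner vertex of $P$, so it would give a shorter such cycle. Thus $C$ is induced. As $X$ is connected and is not a cycle, some vertex $c$ of $C$ has a neighbor $w$ outside $C$. All holes are on $C$, so $w$ holds a pebble $z$.

We claim that every pebble $y$ on $C$ is linked to $z$. Because $C$ contains a hole, we can advance all pebbles on $C$ by one step around $C$, moving each run of consecutive pebbles front first. Repeat this until $y$ is on a neighbor $c'$ of $c$ in $C$. Then apply Lemma~\ref{lem_pattern} to the path $C-c'$ to put the holes on its first $k$ vertices, starting from $c$. Now $y$, $z$, and the holes occupy a connected set, in which $c$ has three neighbors because $k\geq 2$. This proves the claim.

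Return to the configuration with the holes on $P$, and let $x'$ be the neighbor of $x_1$ on $C$ other than $x_2$. If $x'=x_0$, then $u$ is on $C$. If not, then $x'\notin T$, and the pebble on $x'$ is linked to $u$, since $x_1$ has three neighbors in $V(P)\cup\{x_0,x'\}$. In either case the claim gives $u\sim z$. The same argument at $x_k$ gives $v\sim z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_connected}(1)]
By Lemma~\ref{lem_fork} and Proposition~\ref{prop_linked}, $H$ contains the transpositions along the edges of a connected graph on $S_i$, so it contains $\Sym(S_i)$. This holds for every $i$. Hence $H=\Gamma$, and Lemma~\ref{lem_index} applies.
\end{proof}

\section{Connectedness of $\FS(X,K_{k_1,k_2})$ where $X$ is non-bipartite}\label{sec_bi}
When $t=2$, the exchanges of Lemma~\ref{lem_fork} are even permutations of $V(Y)$. An odd cycle supplies the one further element that we need.

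\begin{lemma}\label{lem_odd}
If $t=2$ and $X$ is non-bipartite, then $H$ contains an odd permutation of $V(Y)$.
\end{lemma}
\begin{proof}
Let $c_1,\ldots,c_m$ be an odd cycle, and let $j=\min(k_1,m-1)$, so that $1\leq j\leq k_1$ and $1\leq m-j\leq k_2$. By Lemma~\ref{lem_pattern}, some $\sigma\in\cF$ has tokens of $S_1$ on $c_1,\ldots,c_j$ and tokens of $S_2$ on $c_{j+1},\ldots,c_m$. Walk the token on $c_j$ forward to $c_m$, advance the tokens on $c_{j-1},\ldots,c_1$ by one step each, and swap across $\{c_m,c_1\}$. These $(m-j)+(j-1)+1=m$ friendly swaps restore the pattern. The result is thus $\gamma\circ\sigma$, where $\gamma\in H$ is a product of $m$ transpositions.
\end{proof}

We finish with the standard argument behind Goursat's lemma. A version of it is applied to two explicit generators in \cite[Section 4]{Zhu}.

\begin{proof}[Proof of Theorem~\ref{thm_connected}(2)]
Apply Lemma~\ref{lem_fork} and Proposition~\ref{prop_linked} to each of the two classes. They show that the subgroup of even elements of $H$ projects onto both $\Sym(S_1)$ and $\Sym(S_2)$. Let
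\[
N=\{\alpha\in\Sym(S_1):(\alpha,1)\in H\}.
\]
This subgroup is normal in $\Sym(S_1)$, because $H$ normalizes $N\times\{1\}$ and projects onto $\Sym(S_1)$. Take an odd element $(\alpha,\beta)\in H$ from Lemma~\ref{lem_odd}, and an even element $(\alpha',\beta)\in H$ with the same second coordinate. Then $\alpha^{-1}\alpha'$ is an odd element of $N$, so $N=\Sym(S_1)$. As $H$ also projects onto $\Sym(S_2)$, we get $H=\Gamma$, and Lemma~\ref{lem_index} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Case (1) is quoted from \cite{Wilson}. In cases (2)--(4) we have $n-k_t\geq 2$. If $X$ is a cycle, then by Lemma~\ref{lem_cycle}, $\FS(X,Y)$ is disconnected in cases (2) and (3) and connected in case (4). For every other $X$, the criteria are given by Theorems~\ref{thm_disconnected} and~\ref{thm_connected}. For the wording of case (4), note that an $(n-2)$-bridge leaves exactly one vertex on each side, so $X$ has one if and only if it is a path.
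\end{proof}

\section{Concluding remarks and future directions}\label{sec_conclusion}
Zhu \cite{Zhu} also determines, with the help of some computer checks, when $\FS(X,K_{k_1,k_2})$ has exactly two components for bipartite $X$. This is separate from Theorem~\ref{thm_main}, but our argument gives it for all unequal class sizes except $(3,4)$.

\begin{corollary}\label{cor_two}
Let $2\leq k_1<k_2$ with $(k_1,k_2)\neq(3,4)$. If $X$ is a connected bipartite graph on $k_1+k_2$ vertices that is not a cycle and has no $k_1$-bridge, then $\FS(X,K_{k_1,k_2})$ has exactly two components.
\end{corollary}
\begin{proof}
As before, $H$ projects onto both factors of $\Gamma$, and $M=\{\beta:(1,\beta)\in H\}$ is normal in $\Sym(S_2)$. We have $k_1!\,|M|=|H|\geq k_2!$. Hence $|M|>1$, and $|M|>4$ if $k_2=4$. So $M$ contains the alternating group, and $[\Gamma:H]\leq 2$. Lemma~\ref{lem_index} and Theorem~\ref{thm_disconnected} finish the proof.
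\end{proof}

The three exceptional trees in \cite{Zhu} occur for $(k_1,k_2)=(3,3)$, $(3,4)$, and $(4,4)$. For $k_1=k_2\geq 5$, the proof above leaves only one alternative to index $2$, namely that $H$ is the graph of an isomorphism $\Sym(S_1)\to\Sym(S_2)$. By Zhu's result, this does not occur.

\begin{question}
Can this alternative be excluded by an argument as short as the proof of Proposition~\ref{prop_linked}?
\end{question}

\end{document}
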